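# Minimizing Comparisons and Swaps Together in Dual Pivot Quicksort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild and Nebel showed that Yaroslavskiy's dual pivot Quicksort saves comparisons over the classic algorithm, but needs almost twice as many swaps. The comparison-optimal variant found later needs even more. In this paper, we show that this price can be avoided. We give an in-place dual pivot Quicksort that makes exactly the minimal expected number of comparisons, $1.8n\ln n-2.38n+O(\ln n)$, and only $0.3n\ln n+0.48n+o(n)$ swaps. Both terms of the swap count are optimal, and the algorithm asymptotically beats classic Quicksort in both measures. We also prove that the two exact minima cannot be attained together in place. For every fixed number $k\ge2$ of pivots, the best partitioning step on $m$ elements with $B$ bits of memory exceeds its optimal linear cost by $\Theta(m/B+\sqrt m)$ operations.

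## 1 Introduction

Hoare's Quicksort [7] sorts a random permutation with about $2n\ln n$ comparisons and $\frac13n\ln n$ swaps. Wild and Nebel [12] found that Yaroslavskiy's dual pivot algorithm needs about $1.9n\ln n$ comparisons and $0.6n\ln n$ swaps, and they asked how it makes up for the additional swaps.

Comparisons are now well understood. Aumüller and Dietzfelbinger [1] proved that $1.8n\ln n$ is the best leading term for two pivots. Their strategy *Count* was later shown to be exactly optimal for every $n$ [2]. It was extended to $k$ pivots in [3] and analyzed for every $k$ in [8]. However, the implementation of Count studied by Neininger and Straub [11] needs $0.75n\ln n$ swaps. We know of no earlier in-place dual pivot variant that beats classic Quicksort in both measures.

With linear extra memory, one can classify all elements first and then rearrange them optimally. The question is how much of this can be done in place, where swaps have to be made before the sizes of the three parts are known and most comparison results have to be forgotten. We answer it with matching upper and lower bounds.

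We build on several older ideas. Bitner [4] studied swaps for the Dutch national flag problem with equally likely colors, and traded space for swaps by keeping misplaced elements waiting for a partner. Letting the class of one element select the next cell to inspect comes from in-place distribution sorting [10]. Our lower bound cuts a computation into time windows and sums over memory states, in the manner of Borodin and Cook [5].

All optimality statements concern Quicksort with a fixed number of pivots and no pivot sampling. Much more involved in-place algorithms sort with $O(n)$ moves, see [13].

## 2 Results

The algorithms we consider compare elements only with the current pivots and move them only by swaps. Their *working memory* is what a partitioning step stores besides the array and the recursion stack. Section 3 gives the precise model.

Let $C_n^*$ and $S_n^*$ be the least expected numbers of comparisons and of swaps of any dual pivot Quicksort, each minimized separately and with unlimited memory. The value of $C_n^*$ is known from [2]. We write $\mathcal H_n$ for the harmonic numbers and $\gamma$ for Euler's constant.

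**Theorem 1.** *Let $\ln n\le B\le\ln^2n$.*

*(a) The minimal expected number of swaps is*
$$S_n^*=\tfrac3{10}n\ln n+\Bigl(\tfrac3{10}\gamma+\tfrac{193}{200}-\tfrac{\pi^2}{15}\Bigr)n+O(\sqrt n).$$

*(b) There is a deterministic dual pivot Quicksort with $O(B)$ bits of working memory that on average makes exactly $C_n^*$ comparisons and $S_n^*+O(n\ln n/B)$ swaps, and runs in time $O(n\ln n)$.*

*(c) For every dual pivot Quicksort with $O(B)$ bits of working memory, the expected number of comparisons plus swaps is at least $C_n^*+S_n^*+\Omega(n\ln n/B)$.*

A constant number of machine words ($B=\ln n$) thus gives $0.3n\ln n+O(n)$ swaps. With as much memory as the recursion stack takes anyway ($B=\ln^2n$), the linear term is optimal as well.

**Table 1.** Expected costs on a random permutation, with rounded coefficients and without terms of order $o(n)$.

| | Comparisons | Swaps |
|---|---|---|
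| Classic Quicksort, see [12] | $2n\ln n-1.51n$ | $0.33n\ln n+O(n)$ |
| Yaroslavskiy [12] | $1.9n\ln n-2.46n$ | $0.6n\ln n+0.08n$ |
| Count [2, 11] | $1.8n\ln n-2.38n$ | $0.75n\ln n+O(n)$ |
| **This paper**, $B=\ln^2n$ | $1.8n\ln n-2.38n$ | $0.3n\ln n+0.48n$ |
| Minimum for two pivots | $1.8n\ln n-2.38n$ | $0.3n\ln n+0.48n$ |

Behind Theorem 1 is a trade-off that holds for any number of pivots. Let $\alpha_k$ be the optimal asymptotic number of comparisons per element in one partitioning step, e.g. $\alpha_2=\frac32$ and $\alpha_3=\frac{133}{72}$ [8]. Put $\beta_k=\frac{k}{2(k+2)}$.

**Theorem 2.** *Fix $k\ge2$. There is a constant $c_0$ such that for large $m$ and all $B\ge c_0\ln m$, the least expected number of comparisons plus swaps for partitioning $m$ elements around $k$ pivots with $B$ bits of working memory is*
$$(\alpha_k+\beta_k)\,m+\Theta\bigl(m/B+\sqrt m\bigr).$$
*The lower bound holds for all $B\ge1$ and for randomized methods.*

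**Corollary 3.** *For every $k\ge2$, there is a $k$-pivot Quicksort with $O(\ln n)$ bits of working memory that on average makes*
$$\frac{\alpha_k}{\mathcal H_{k+1}-1}\,n\ln n+O(n)\ \text{ comparisons and }\ \frac{\beta_k}{\mathcal H_{k+1}-1}\,n\ln n+O(n)\ \text{ swaps.}$$
*Neither leading term can be improved, even with unlimited memory.*

### 2.1 Why Two Pivots Need Memory

With two pivots, about half of the elements start in the wrong part of the array on average. A swap repairs at most two of them, so the goal is $m/4$ swaps. To reach it, almost every misplaced element must be exchanged with its exact counterpart. For example, a large element in the left part needs a small element from the right part.

With one pivot, the two pointers simply wait for each other, and no memory is needed. With two pivots, there are three kinds of pairs to keep in balance, but three pointers have only two relative speeds. One combination of the imbalances therefore performs a random walk that no algorithm can steer.

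Within order $B^2$ steps, this walk produces more unmatched elements than $B$ bits can remember. These must be compared again or moved wastefully. Losing order $B$ operations every $B^2$ steps gives the term $m/B$. Section 3.3 turns this into a proof.

## 3 Average Case Analysis

The input is a random permutation, or equivalently a sequence of independent uniform keys from $[0,1]$. We fix $k\ge2$ and put $r=k+1$. Implied constants, and the positive constants $c$ and $C$, depend only on $k$.

A call on $n$ elements takes $k$ pivots from fixed positions, partitions the other $m=n-k$ cells, puts the pivots in place and recurses. All algorithms handle the pivots, and subarrays of fewer than $k$ elements, in the same way at cost $O(1)$. For $k=2$ we count as in [12]: the pivots cost one comparison and on average $\frac52$ swaps per call. Other conventions change only the linear terms.

An element has *class* $i\in\{1,\dots,r\}$ if it lies in the $i$th interval defined by the pivots. A *partitioning method* sorts the $m$ cells by class and reports the class sizes, subject to the following property.

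**Property 1.** Every operation either compares the element in one cell with a pivot or swaps the contents of two cells.

A method *uses $B$ bits* if between operations it is in one of at most $2^B$ states. The next operation, and the next state given its outcome, may depend arbitrarily on the current state, on the number of operations so far, and on a read-only string independent of the order of the subarray. This string covers random bits and the recursion stack.

A method must determine the class of every element by comparisons. Otherwise, two inputs with different class sizes would produce the same run.

### 3.1 From Partitioning Costs to Sorting Costs

By Property 1, the subarrays are again in random order [6]. So the expected number $w_{n,j}$ of recursive calls of size $j<n$ does not depend on the method. If a call of size $j$ has expected cost $t_j$, then sorting costs
$$t_n+\sum_{j<n}w_{n,j}\,t_j. \tag{1}$$

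We use two known evaluations of (1). If $t_n=an+O(\sqrt n)$, it equals $a\,n\ln n/(\mathcal H_{k+1}-1)+O(n)$ [3, Section 2]. If $k=2$, $t_0=t_1=0$, $t_2=d$ and $t_n=a(n+1)+b$ for $n\ge3$, then by [12, Section 3.1] it equals
$$\tfrac65a(n+1)\bigl(\mathcal H_{n+1}-\tfrac15\bigr)+\bigl(-\tfrac32a+\tfrac3{10}b+\tfrac1{10}d\bigr)(n+1)-\tfrac12b\qquad(n\ge4). \tag{2}$$
For nonlinear costs we need the weights themselves.

**Lemma 4.** *For $1\le j<n$ we have $w_{n,j}\le\frac{2(n+1)}{(j+1)(j+2)}$. For $k=2$ and $3\le j<n$,*
$$w_{n,j}=\frac65\cdot\frac{n+1}{(j+1)(j+2)}-\frac3{10}\binom j3\Big/\binom n4 .$$

*Proof.* We may assume stable partitioning with the first $k$ elements as pivots. Then $j$ consecutive ranks form a subproblem only if their neighbors in rank precede all of them in the input. This has probability $\frac2{(j+1)(j+2)}$ for each of the $n-j-1$ inner intervals and $\frac1{j+1}$ for the two outer ones. Summing gives the bound.

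For $k=2$ and $n>j$ we have $\binom n2w_{n,j}=3\sum_{i\le n-2}(n-i-1)w_{i,j}$, where $w_{j,j}=1$ and $w_{i,j}=0$ for $i<j$. Taking second differences gives
$$\tbinom{n+2}2w_{n+2,j}-2\tbinom{n+1}2w_{n+1,j}+\tbinom n2w_{n,j}=3w_{n,j}.$$
Both $n+1$ and $1/\binom n4$ solve this recurrence. The claimed combination has the correct initial values $w_{j+1,j}=0$ and $w_{j+2,j}=3/\binom{j+2}2$. ∎

### 3.2 Costs of a Single Partitioning Step

#### 3.2.1 Notation

Let $\theta=(\theta_1,\dots,\theta_r)$ be the lengths of the intervals into which the pivots cut $[0,1]$. This vector is uniform on the simplex, so each $\theta_i$ has density at most $k$. Given $\theta$, the classes $X_1,\dots,X_m$ initially found in the cells are independent with distribution $\theta$.

Let $n_i$ be the size of class $i$. The *zone* $Z_i$ consists of the $n_i$ cells that class $i$ occupies after partitioning. Let $N_{ij}$ be the number of elements of class $j$ in $Z_i$, and put
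$$U=\sum_{i\ne j}N_{ij},\qquad \Delta=N_{12}-N_{21}.$$
So $U$ counts the misplaced elements. We write $[\,\cdot\,]$ for indicators.

#### 3.2.2 Comparisons

Let $\ell(\theta)$ be the least expected cost of classifying an element of distribution $\theta$ with a binary search tree on the pivots. Then $\alpha_k=\mathbb E\,\ell(\theta)$.

Call a comparison *redundant* if its outcome follows from earlier comparisons of the same element. If we fix the read-only string and the classes of all other elements, the non-redundant comparisons of an element form such a search tree. Hence every method satisfies
$$\mathbb E\,\#\text{comparisons}\ \ge\ \alpha_km+\mathbb E\,\#\text{redundant comparisons}. \tag{3}$$

Count classifies the next element with a tree that is optimal for the weights $\nu_i+1$, where $\nu_i$ is the number of elements of class $i$ seen so far. It makes $\alpha_km+O(\ln^2m)$ comparisons on average [8]. For $k=2$ it is exactly optimal [2]. This includes methods that postpone the second comparison of an element, since that comparison is forced and may as well be made at once.

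Our algorithm classifies every element exactly once, by the rule of Count, and chooses the next cell from earlier outcomes only. Given $\theta$, the classes it sees are therefore independent with distribution $\theta$. So **its number of comparisons has the same distribution as that of Count**, and only swaps remain to be analyzed.

#### 3.2.3 Swaps with Unlimited Memory

**Lemma 5.** *Every method makes at least $(U+|\Delta|)/2$ swaps. For $k=2$, this many suffice once all classes are known.*

*Proof.* We follow $U$ and $\Delta$ as the array changes. A swap that lowers $U$ by two leaves $\Delta$ unchanged. Any other swap lowers $U$ by at most one.

Every swap changes $\Delta$ by at most one. Indeed, exchanging class $a$ in $Z_1$ with class $b$ in $Z_2$ changes it by $[b\le2]-[a\le2]$, and other swaps affect at most one of $N_{12}$ and $N_{21}$. So $U+|\Delta|$ drops by at most two per swap, and it ends at zero.

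For $k=2$, the $i$th row and the $i$th column of $(N_{ij})$ both sum to $n_i$. Hence $\Delta=N_{23}-N_{32}=N_{31}-N_{13}$. After $(U-3|\Delta|)/2$ swaps that repair two elements each, $|\Delta|$ cycles of length three remain. Each takes two swaps. ∎

**Lemma 6.** *We have $\mathbb EU=2\beta_k(m-1)$ for $m\ge1$, and $\mathbb E|\Delta|=\Theta(\sqrt m)$. With $P=\theta_1\theta_2(1-\theta_1-\theta_2)$,*
$$\sum_{m\ge0}\mathbb E\bigl(u^\Delta\bigr)\,z^m=\mathbb E\,\frac1{1-z-z^3P\,(u+u^{-1}-2)}. \tag{4}$$

*Proof.* Given the class sizes, $N_{ii}$ has mean $n_i^2/m$. This yields $\mathbb E(U\mid\theta)=(m-1)(1-\sum_i\theta_i^2)$, and $\mathbb E\sum_i\theta_i^2=2/(k+2)$.

For (4), merge the classes $3,\dots,r$, which does not change $\Delta$. Let $M$ be the $3\times3$ matrix with $M_{12}=u$, $M_{21}=u^{-1}$ and all other entries $1$. The sum of $u^\Delta$ over all words with class sizes $n_1,n_2,n_3$ is the coefficient of $x_1^{n_1}x_2^{n_2}x_3^{n_3}$ in $\prod_i(\sum_jM_{ij}x_j)^{n_i}$. By MacMahon's master theorem [9], it equals the same coefficient in
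$$\frac1{\det(I-\operatorname{diag}(x)M)}=\frac1{1-x_1-x_2-x_3-x_1x_2x_3(u+u^{-1}-2)}.$$
Substituting $x=z\cdot(\theta_1,\theta_2,1-\theta_1-\theta_2)$ gives (4).

Extracting coefficients, $\mathbb E(u^\Delta)=\sum_{j\le m/3}\binom{m-2j}j\mathbb E(P^j)(u+u^{-1}-2)^j$. Putting $u=e^x$ and expanding at $x=0$ gives $\mathbb E\Delta^2=2(m-2)\mathbb EP$ for $m\ge2$, and $\mathbb E\Delta^4=O(m^2)$. The claim on $\mathbb E|\Delta|$ now follows from Hölder's inequality in the form
$$(\mathbb EY^2)^{3/2}(\mathbb EY^4)^{-1/2}\le\mathbb E|Y|\le(\mathbb EY^2)^{1/2}. \tag{5}$$
∎

#### 3.2.4 Swaps with Little Memory

Our method has an integer parameter $B\ge1$, which we replace by $\lceil\sqrt m\,\rceil$ if it is larger. Every processed cell gets a *label*, namely the class it is meant to hold.

The main routine is Algorithm 1. It receives a spare cell $x_0$ and disjoint lists $J_1,\dots,J_r$ of further untouched cells. Cells taken from $J_i$ get label $i$. The label of $x_0$ is always the class seen last.

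**Algorithm 1.** Pass$(x_0,J_1,\dots,J_r)$

```
1  t := 0;  y[0] := class of A[x[0]];  all queues Q[i,j] are empty
2  while J[y[t]] has an unused cell
3      i := y[t];  t := t+1;  x[t] := next unused cell of J[i]
4      j := y[t] := class of A[x[t]]             // x[t] has type (i,j)
5      if i ≠ j
6          if Q[j,i] is empty, append x[t] to Q[i,j]
7          else remove the oldest cell x of Q[j,i] and swap A[x], A[x[t]]
8      if t > B and x[t−B] is still in a queue   // an expiry
9          resolve a cycle through x[t−B]
10 resolve cycles until all queues are empty
```

To define the cycles, consider the cells $x_0,\dots,x_t$. Their labels are $y_t,y_0,\dots,y_{t-1}$, which is a rearrangement of the classes they hold. For each cell, draw an arc from its label to the class it holds. In this multigraph every in-degree equals the out-degree, so every arc lies on a simple cycle. The only arcs that are not loops belong to queued cells and possibly to $x_0$.

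To *resolve* a simple cycle, represent each of its arcs by $x_0$ or by the oldest cell of the corresponding queue. Remove these cells from their queues and rotate their contents, so that each holds an element matching its label. This takes at most $k$ swaps. Line 10 takes at most $B$ swaps in total, and afterwards all cells $x_0,\dots,x_t$ match their labels.

At most one of $Q_{ij}$ and $Q_{ji}$ is nonempty, and cells leave a queue oldest first. Hence
$$Q_{ij}\text{ always consists of the }|Q_{ij}|\text{ most recent cells of type }(i,j). \tag{6}$$

So the queues need not be stored explicitly. We keep the last $B+2$ classes in a ring buffer. For each queue we keep its length, and the step number and position in $J_i$ of its oldest cell. After a removal, a forward scan of the buffer finds the new oldest cell. These scans never move backwards, so they take amortized constant time per step.

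**Lemma 7.** *The expected number of expiries in a pass is $O(m/B)$.*

*Proof.* Condition on $\theta$ and on everything before the pass. The queues depend only on the independent classes $y_0,y_1,\dots$. We continue the loop with fresh samples up to step $m$, which can only add expiries.

Fix $i\ne j$, put $q=\theta_i\theta_j\le\frac14$, and consider expiries of type $(i,j)$. If $qB\le20$, there are only $qm\le20m/B$ cells of this type on average. So assume $qB>20$. Call an expiry *light* if $|Q_{ij}|<qB/2$ at that moment, and *heavy* otherwise.

By (6), a light expiry in step $t$ requires two independent events. First, $x_{t-B}$ has type $(i,j)$, which has probability $q$. Second, fewer than $qB/2$ of the cells $x_{t-B+2},\dots,x_t$ have this type. Their number has mean $(B-1)q\ge\frac34qB$. Its variance is at most $qB$, because adjacent indicators exclude each other and all other pairs are independent. By Chebyshev's inequality, the second event has probability at most $16/(qB)$. So there are at most $16m/B$ light expiries on average.

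For heavy expiries, put $h(i)=\theta_j$, $h(j)=-\theta_i$ and $h=0$ elsewhere. We track the potential $f(G)$, where
$$G=|Q_{ij}|-|Q_{ji}|+h(y_t),\qquad f(v)=\max\{|v|-1,0\}^2 .$$
It starts at zero.

Lines 3–7 change $|Q_{ij}|-|Q_{ji}|$ by $\chi_t=[x_t\text{ has type }(i,j)]-[x_t\text{ has type }(j,i)]$. Given the past, $\chi_t$ has mean $h(y_{t-1})$ and $h(y_t)$ has mean zero. So the increment $\chi_t-h(y_{t-1})+h(y_t)$ of $G$ has conditional mean zero. Its second moment is at most $2\mathbb E\chi_t^2+2\mathbb Eh(y_t)^2\le6q$. Since $f(v+d)\le f(v)+f'(v)d+d^2$, these lines raise $\mathbb Ef(G)$ by at most $6q$.

Line 9 leaves $|Q_{ij}|-|Q_{ji}|$ unchanged or moves it one unit towards zero. As $|h|\le1$, this never raises $f(G)$. A heavy expiry lowers $f(G)$ by $2G-3\ge qB-5\ge qB/2$. Since $f\ge0$, there are at most $6qm/(qB/2)=12m/B$ heavy expiries on average. Summing over all types proves the lemma. ∎

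It remains to choose the lists so that labels and zones mostly agree. The zones are unknown, so Algorithm 2 estimates them twice. It also uses the routine *Simple*, which classifies an interval from left to right and keeps the processed prefix sorted by class. Simple takes at most $k$ swaps per cell, and labels each cell with the class it finally holds.

**Algorithm 2.** Partition

1. Run Simple on the first $s=\lceil\sqrt m\,\rceil$ cells.
2. Perform two rounds, stopping early if no untouched cell is left.
   - Let $\hat\theta_i$ be the fraction of class $i$ among the elements classified so far, and let $x_0$ be the leftmost untouched cell.
   - List the other $u$ untouched cells from left to right. Cut the list into consecutive pieces $P_1,\dots,P_r$ with $\bigl||P_i|-\hat\theta_iu\bigr|\le1$.
   - In round 1, let $J_i$ be $P_i$ without its first and last $\lfloor|P_i|/4\rfloor$ cells. In round 2, let $J_i=P_i$.
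   - Run Pass$(x_0,J_1,\dots,J_r)$.
3. Run Simple on each remaining interval of untouched cells.
4. The zones are now known. For $i=1,\dots,k$, swap the elements of other classes in $Z_i$ with the elements of class $i$ outside $Z_i$, taking both from left to right.

Between these routines, the array consists of $O(1)$ intervals, each untouched or filled with one known class. In particular, step 4 needs no comparisons. Algorithm 2 uses $O(B+\ln m)$ bits and $O(m)$ time.

Let $L$ be the number of cells handled in step 3. Let $\omega$ be the number of cells whose label after step 3 differs from their zone. The following estimate is proved in Appendix B.

**Lemma 8.** $\mathbb E(L+\omega)=O(\sqrt m)$.

**Proposition 9.** *Algorithm 2 makes $\beta_km+O(m/B+\sqrt m)$ swaps on average.*

*Proof.* A swap in line 7 of Algorithm 1 involves two cells whose original class differs from their label. There are at most $U+\omega$ such cells, and each is in at most one such swap. Step 4 of Algorithm 2 takes at most $\omega$ swaps. So the total is at most
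$$\tfrac12(U+\omega)+k\cdot\#\text{expiries}+2B+k(s+L)+\omega .$$
Now apply Lemmas 6, 7 and 8, and recall that $B\le\lceil\sqrt m\,\rceil$. ∎

### 3.3 Why Two Pivots Need Memory – Continued

We now consider an arbitrary method with $B$ bits. We fix its read-only string and condition on $\theta$ throughout this section. Elements are named after their initial cells.

The *nominal zone* of cell $x$ is the index $\zeta(x)=i$ with $\theta_1+\dots+\theta_{i-1}<x/m\le\theta_1+\dots+\theta_i$. An element is *astray* if its class differs from the nominal zone of its current cell. A swap is *perfect* if it lowers the number of astray elements by two, and *wasted* otherwise. Put
$$F=\#\text{redundant comparisons}+\#\text{wasted swaps}+\#\text{elements astray at the end}.$$

On average, $m(1-\sum_i\theta_i^2)+O(1)$ elements are astray at the start. Only $O(\sqrt m)$ are astray at the end, because $\mathbb E|n_i-\theta_im|\le\sqrt m$. A wasted swap repairs at most one element, so
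$$\mathbb E(\#\text{swaps}+\#\text{redundant comparisons})\ \ge\ \tfrac m2\Bigl(1-\sum_i\theta_i^2\Bigr)+\tfrac12\mathbb EF-O(\sqrt m). \tag{7}$$

**Proposition 10.** *If all $\theta_i\ge\mu:=\frac1{2r}$ and $1\le B\le c\sqrt m$, then $\mathbb EF=\Omega(m/B)$.*

We assume $\theta_i\ge\mu$ from now on. At any time, the comparisons made so far confine the class of each element $e$ to an interval $K_e$. Given all outcomes so far, the classes are independent, and $X_e$ has the conditional distribution $\theta(\cdot\mid K_e)$.

Call an element *faulty* if it takes part in a redundant comparison or a wasted swap, is swapped before its class is determined, or is astray at the end. All other elements are *sound*. A sound element is first classified by at most $k$ comparisons. If it is astray, it then takes part in one perfect swap. It takes part in nothing else.

Let $\Phi$ count the pairs of an operation and a faulty element taking part in it. We claim that
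$$\mathbb E\Phi\le C\,\mathbb EF. \tag{8}$$
A swap involving an element of undetermined class is wasted with conditional probability at least $\mu$. So there are at most $\mathbb EF/\mu$ such swaps on average, and hence $O(\mathbb EF)$ faulty elements. Each element has at most $k$ non-redundant comparisons, and between two of its perfect swaps lies a wasted one. Thus $\Phi\le r\cdot\#\text{faulty elements}+4F$, which proves (8).

Cut the run into *windows* of $W\le m$ consecutive operations. A *visit* is a pair of an element and a window in which it takes part in an operation. All visits of an element but its first are *returns*. Let $R$ be the total number of returns. The next two lemmas show that there must be many returns, and that little memory allows only few.

**Lemma 11.** $\mathbb ER+\mathbb E\Phi\ge c\,m/\sqrt W$ *for large $m$.*

*Proof.* Define an antisymmetric function on pairs of classes by
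$$\varphi(1,2)=\theta_3,\qquad\varphi(2,3)=\theta_1,\qquad\varphi(3,1)=\theta_2,$$
and $\varphi(i,j)=0$ if $i>3$ or $j>3$. Then $\sum_j\theta_j\varphi(i,j)=0$ for every $i$.

Put $\varphi_e=\varphi(\zeta(e),X_e)$, and reveal $X_e$ when $e$ first takes part in an operation. In this order the $\varphi_e$ are martingale differences, whichever cells the method chooses. Let $M_w$ be their sum over the at most $2W$ elements first visited in window $w$. Burkholder's inequality gives
$$\mathbb EM_w^4\le C\,\mathbb E\Bigl(\sum\varphi_e^2\Bigr)^2\le2CW\,\mathbb EM_w^2 .$$
By (5), $\mathbb E|M_w|\ge c\,\mathbb EM_w^2/\sqrt W$. Every element is visited, so $\sum_w\mathbb EM_w^2=\sum_e\mathbb E\varphi_e^2\ge(\mu m-1)\mu^3$. It remains to show that $\sum_w|M_w|\le2R+2\Phi$.

An element with $\varphi_e\ne0$ starts astray. Faulty elements and their swap partners contribute at most $2\Phi$ to the sum. The remaining elements with $\varphi_e\neq0$ form pairs of sound elements exchanged by a perfect swap, and the two values of a pair are opposite. They cancel if both elements were first visited in the same window. Otherwise the swap takes place during a return of the earlier element, and we charge both to this return. ∎

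**Lemma 12.** $\mathbb ER\le C\,(mB/W+\mathbb E\Phi)$.

*Proof.* We let an observer who sees only one window guess the classes of the elements visited in it. The memory bound limits the success of these guesses, whereas returns make them succeed.

*The score.* For a visit of $e$, let $K'$ be the interval of classes consistent with the comparisons of $e$ in this window alone. The guess $g$ is defined as follows.

- If $e$ is not compared in the window, $g$ is the nominal zone of its cell at the end of the window.
- If $e$ is compared, then $g=\max K'$ if $1\in K'$, and $g=\min K'$ otherwise.

The *advantage* of the visit is $a=[X_e=g]-\theta(g\mid K')$. It vanishes if $|K'|=1$. With $\lambda=\mu^3$, the *score* of window $w$ is
$$\Psi_w=\sum_{\text{visits in }w\text{ with }|K'|\ge2}\bigl(\lambda a-\lambda^2/8\bigr).$$

*Scores are small.* Fix $w$. For a state $\sigma$ and an array $y$ of classes, let $\Psi(\sigma,y)$ be the score obtained by starting the window in state $\sigma$ on $y$. Suppose that $\sigma$ is fixed and $y$ has independent entries of distribution $\theta$. Given the outcomes in the window, the advantages are then independent and centered, and each lies in an interval of length one. Hoeffding's lemma gives
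$$\mathbb E\,e^{\Psi(\sigma,y)}\le1. \tag{9}$$

The actual array has been changed by earlier swaps, so we compare it with a noisy copy of the input. Put $\varepsilon=\lambda^2/8$. Obtain $\tilde X$ from the initial array $X$ by resampling each entry from $\theta$ independently with probability $\varepsilon$. The entries of $\tilde X$ are independent with distribution $\theta$.

Call a cell *old* if it was touched before the window, and *new* otherwise. Let $H$ list the old cells with their initial classes. Then $H$ determines the state $\sigma(H)$ at the start of the window and the class $y_x$ then held by each old cell $x$. Given $H$, the new cells are independent with distribution $\theta$.

A *trace* $\tau$ consists of the set $V$ of cells touched in the window and the classes $\tau_x$ they hold at its start. For a fixed state, every array agrees with exactly one trace, and the trace determines the score. Given $H$, the probabilities that the actual array and $\tilde X$ agree with $\tau$ are, respectively,
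$$p(\tau)=\prod_{\text{new }x\in V}\theta_{\tau_x}\prod_{\text{old }x\in V}[\tau_x=y_x],$$
$$\tilde p(\tau)=\prod_{\text{new }x\in V}\theta_{\tau_x}\prod_{\text{old }x\in V}\bigl((1-\varepsilon)[\tau_x=X_x]+\varepsilon\theta_{\tau_x}\bigr).$$

Let $R_w$ be the number of old cells in $V$, which is the number of returns in the window. Let $b_w$ count those with $y_x\ne X_x$. Then $\tilde p(\tau)\ge p(\tau)(1-\varepsilon)^{R_w}(\varepsilon\mu)^{b_w}$. Together with (9), this gives
$$\mathbb E\Bigl(e^{\Psi_w}(1-\varepsilon)^{R_w}(\varepsilon\mu)^{b_w}\Bigr)\le\mathbb E\,e^{\Psi(\sigma(H),\tilde X)}\le\sum_\sigma\mathbb E\,e^{\Psi(\sigma,\tilde X)}\le2^B .$$

An element counted by $b_w$ is visited after an earlier swap, so it is faulty. Hence $\sum_wb_w\le\Phi$. We apply Jensen's inequality and sum over the first $w_0=\lceil2rm/W\rceil$ windows:
$$\sum_{w\le w_0}\mathbb E\Psi_w\le w_0B+2\varepsilon\,\mathbb ER+\ln\tfrac1{\varepsilon\mu}\cdot\mathbb E\Phi. \tag{10}$$

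*Returns make scores large.* For a visit of $e$, let $K\subseteq K'$ be the interval $K_e$ at the end of the window. Given all outcomes up to then, the advantage has mean
$$\bar a=\theta(g\mid K)-\theta(g\mid K')\ge-1 .$$

If $e$ is sound, then $g\in K$. Indeed, either $e$ is only swapped in this window, into the nominal zone of its known class, or the end $g$ of $K'$ comes from a non-redundant comparison and is also an end of $K$. So visits of sound elements have $\bar a\ge0$, and they have $\bar a\ge\mu^2$ whenever $K\ne K'$.

Let $R'$ count the returns without a comparison. For sound elements, these have $K\ne K'$. Let $R''$ count the visits with a comparison of an element that was already compared in an earlier window. Then $R\le R'+R''+\Phi$.

Just before the first comparison of a visit counted by $R''$, the interval $K_e$ misses class $1$ or class $r$. If it misses class $1$, call the visit *lucky* when $X_e=\min K_e$. Otherwise call it lucky when $X_e=\max K_e$. This has conditional probability at least $\mu$. In a lucky visit of the first kind, all non-redundant comparisons report "smaller", so $1\in K'\setminus K$ if $e$ is sound. The second kind is symmetric.

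On average, at least $\mathbb ER'+\mu\mathbb ER''-\mathbb E\Phi\ge\mu\mathbb ER-2\mathbb E\Phi$ visits of sound elements therefore have $K\ne K'$. It follows that
$$\mathbb E\sum_{\text{all visits}}a\ \ge\ \lambda\,\mathbb ER-3\,\mathbb E\Phi .$$

The run has at most $rm+\Phi$ operations. If it outlasts window $w_0$, it has more than $2rm$ operations, and hence at most $2\Phi$. So at most $4\Phi$ visits lie beyond window $w_0$. Finally, at most $2R$ visits have $|K'|\ge2$, because a first visit of this kind must be followed by a return. Thus
$$\sum_{w\le w_0}\mathbb E\Psi_w\ge\lambda^2\,\mathbb ER-7\lambda\,\mathbb E\Phi-\tfrac14\lambda^2\,\mathbb ER .$$
Comparing with (10) gives $\frac12\lambda^2\mathbb ER\le w_0B+C\,\mathbb E\Phi$. ∎

*Proof of Proposition 10.* Lemmas 11 and 12 and inequality (8) give a constant $C_1$ with
$$m/\sqrt W\le C_1\,(mB/W+\mathbb EF).$$
Choose $W=\lceil(2C_1B)^2\rceil$, which is at most $m$ if $c$ is small enough. Then $C_1\mathbb EF\ge m/(2\sqrt W)=\Omega(m/B)$. ∎

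### 3.4 Total Costs

*Proof of Theorem 2.* The upper bound follows from Section 3.2.2 and Proposition 9, with the parameter set to a small constant multiple of $B$.

For the lower bound, let $E$ be the expected cost minus $(\alpha_k+\beta_k)m$. By (3) and Lemmas 5 and 6, $E=\Omega(\sqrt m)$. This settles the case $B>c\sqrt m$.

Otherwise, average (7) over $\theta$. The hypothesis of Proposition 10 holds with constant probability, so together with (3) we get $E\ge\Omega(m/B)-O(\sqrt m)$. A suitable convex combination of the two bounds gives $E=\Omega(m/B+\sqrt m)$. ∎

*Proof of Theorem 1.* (a) Write $e_m=\mathbb E|\Delta|$ for $m$ cells. By Lemmas 5 and 6, the least expected number of swaps in a call of size $n\ge3$ is
$$\tfrac52+\tfrac14(n-3)+\tfrac12e_{n-2}=\tfrac14(n+1)+\tfrac32+\tfrac12e_{n-2}.$$
By (2) with $a=\frac14$, $b=\frac32$ and $d=\frac52$, the linear part contributes $\frac3{10}(n+1)\mathcal H_{n+1}+\frac{53}{200}(n+1)-\frac34$.

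We have $e_m=0$ for $m<3$ and $e_m=O(\sqrt m)$. By (1) and Lemma 4, the remaining part contributes $\frac35\delta n+O(\sqrt n)$, where
$$\delta=\sum_{m\ge3}\frac{e_m}{(m+3)(m+4)}=\frac76-\frac{\pi^2}9 .$$
This sum is evaluated in Appendix A. Adding the two parts proves (a).

(b) If $m\le B$, classify by Count, store all classes and swap optimally as in Lemma 5. Otherwise use Algorithm 2. The comparisons are those of Count. By Proposition 9 and Lemma 4, the expected number of swaps exceeds $S_n^*$ by
$$O\Bigl(\frac nB+\sqrt n+\sum_{B<j<n}\frac n{j^2}\Bigl(\frac jB+\sqrt j\Bigr)\Bigr)=O\Bigl(\frac{n\ln n}B+\frac n{\sqrt B}\Bigr).$$
The first term dominates for $B\le\ln^2n$. Every call takes linear time, which gives the running time.

(c) In every call, the expected cost is at least the sum of the two separate minima. This sum is $(\alpha_2+\beta_2)m+O(\sqrt m)$. By Theorem 2, a call of size $j\ge CB^2$ exceeds it by $\Omega(j/B)$, where $C$ may now depend on the constant in the memory bound. Lemma 4 gives $w_{n,j}=\Omega(n/j^2)$ for $3\le j\le n/2$. Summing over $CB^2\le j\le n/2$ yields an excess of $\Omega(n\ln n/B)$. ∎

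*Proof of Corollary 3.* Use Algorithm 2 with $B=\lceil\ln n\rceil$ in all calls. By Lemma 4, the error terms of Proposition 9 add up to $O(n)$. The leading terms follow from Section 3.1. They are optimal by (3) and Lemmas 5 and 6. ∎

## 4 Conclusion and Future Work

The many swaps of the known dual pivot algorithms are caused by their partitioning schemes and are not inherent in using two pivots. Comparisons and swaps can be minimized together up to a lower order loss, and we have determined the order of this loss for working memory between $O(1)$ and $O(\ln n)$ words.

We have not measured running times, and the bookkeeping of Algorithm 1 may well outweigh its savings when elements are cheap to move. On the theoretical side, the constant in the term $m/B$ remains open. It would also be interesting to extend the analysis to pivot sampling and to equal keys.

## References

1. M. Aumüller and M. Dietzfelbinger. Optimal partitioning for dual-pivot quicksort. *ACM Trans. Algorithms* 12(2). arXiv:1303.5217.
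2. M. Aumüller, M. Dietzfelbinger, C. Heuberger, D. Krenn and H. Prodinger. Dual-pivot quicksort: optimality, analysis and zeros of associated lattice paths. *Combin. Probab. Comput.* 28, 2019. arXiv:1611.00258.
3. M. Aumüller, M. Dietzfelbinger and P. Klaue. How good is multi-pivot quicksort? *ACM Trans. Algorithms* 13(1), 2016. arXiv:1510.04676.
4. J. R. Bitner. An asymptotically optimal algorithm for the Dutch national flag problem. *SIAM J. Comput.* 11, 1982.
5. A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.* 11, 1982.
6. P. Hennequin. Combinatorial analysis of Quicksort algorithm. *RAIRO Inform. Théor. Appl.* 23, 1989.
7. C. A. R. Hoare. Quicksort. *Comput. J.* 5, 1962.
8. C. Holmgren, J. Ischebeck, D. Krenn, F. Lesny and R. Neininger. Probabilistic analysis of optimal multi-pivot QuickSort. arXiv:2503.22334, 2025.
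9. P. A. MacMahon. *Combinatory Analysis*, Vol. 1. Cambridge University Press, 1915.
10. P. M. McIlroy, K. Bostic and M. D. McIlroy. Engineering radix sort. *Computing Systems* 6, 1993.
11. R. Neininger and J. Straub. Probabilistic analysis of the dual-pivot quicksort "Count". arXiv:1710.07505, 2017.
12. S. Wild and M. E. Nebel. Average case analysis of Java 7's dual pivot Quicksort. *ESA 2012*. arXiv:1310.7409.
13. A. Z. Xu and S. J. Chick. Near-optimal in-place sorting. arXiv:2607.27040, 2026.

## A Evaluation of the Linear Term

Let $k=2$, so that $P=\theta_1\theta_2\theta_3$. Apply the linear map $u^d\mapsto|d|$ to (4). Since $|d+1|+|d-1|-2|d|=2[d=0]$, it sends $(u+u^{-1}-2)^j$, for $j\ge1$, to twice the constant term of $(u+u^{-1}-2)^{j-1}$. This is $2(-1)^{j-1}\binom{2j-2}{j-1}$. With $y=z^3P/(1-z)$, we obtain
$$(1-z)\sum_me_mz^m=\mathbb E\,\frac{2y}{\sqrt{1+4y}} .$$
This holds for small $z$, and by analytic continuation on $[0,1)$. As $\int_0^1z^{m+2}(1-z)\,dz=\frac1{(m+3)(m+4)}$,
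$$\delta=\int_0^1z^2\,\mathbb E\,\frac{2y}{\sqrt{1+4y}}\,dz .$$

We insert the Mellin–Barnes integral
$$\frac1{\sqrt{1+4y}}=\frac1{2\pi i}\int_{\operatorname{Re}s=-1/4}\frac{\Gamma(-s)\Gamma(s+\frac12)}{\sqrt\pi}\,(4y)^s\,ds .$$
All integrals converge absolutely, so we may interchange them. The Dirichlet and beta integrals give
$$\mathbb EP^{s+1}=\frac{2\,\Gamma(s+2)^3}{\Gamma(3s+6)},\qquad\int_0^1\frac{z^{3s+5}}{(1-z)^{s+1}}\,dz=\frac{\Gamma(3s+6)\Gamma(-s)}{\Gamma(2s+6)} .$$
By the duplication and reflection formulas,
$$\delta=\frac1{2\pi i}\int_{\operatorname{Re}s=-1/4}\frac{\pi^2}{\sin^2\pi s}\,f(s)\,ds,$$
where
$$f(s)=\frac{(s+1)^2}{(s+2)(2s+1)(2s+3)(2s+5)}=\frac{1/3}{s+2}+\frac{1/96}{s+\frac12}-\frac{1/16}{s+\frac32}-\frac{9/32}{s+\frac52}.$$

Since $f(s)=O(|s|^{-2})$, we can move the contour to the right through half-integer abscissas. The double pole at $s=j\ge0$ has residue $f'(j)$. Therefore
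$$\delta=-\sum_{j\ge0}f'(j)=\tfrac13\bigl(\tfrac{\pi^2}6-1\bigr)+\tfrac1{96}\cdot\tfrac{\pi^2}2-\tfrac1{16}\bigl(\tfrac{\pi^2}2-4\bigr)-\tfrac9{32}\bigl(\tfrac{\pi^2}2-\tfrac{40}9\bigr)=\frac76-\frac{\pi^2}9 .$$

## B Accuracy of the Estimated Zones

We prove Lemma 8, and may assume that $m$ is large. Let $\nu_i(t)$ count class $i$ among the first $t$ elements classified. Put
$$\rho=\min_i\theta_i,\qquad D=\sqrt m+\max_{i,\,t\le m}\frac{|\nu_i(t)-\theta_it|}{\sqrt{\theta_i}},\qquad\eta=\frac D{\sqrt\rho}.$$
Doob's inequality gives $\mathbb E(D\mid\theta)=O(\sqrt m)$. Since the $\theta_i$ have bounded densities, $\mathbb E\rho^{-1/2}$ is finite. Hence $\mathbb E\eta=O(\sqrt m)$.

If a pass ends after $T$ steps, then some class $i$ has occurred $|J_i|+1$ times among $y_0,\dots,y_T$. For this class,
$$|J_i|<\theta_i(T+1)+2D\sqrt{\theta_i}. \tag{11}$$

**Round 1 is long.** Let $\mathcal G$ be the event that $\eta\le m/100$ and that the first estimate satisfies $\hat\theta_i\ge\theta_i/2$ for all $i$. By Chernoff's bound, $\Pr(\hat\theta_i<\theta_i/2\mid\theta)\le e^{-s\theta_i/8}$, which has mean $O(1/s)$. Together with Markov's inequality for $\eta$, this shows that $\mathcal G$ fails with probability $O(m^{-1/2})$. As $L+\omega\le2m$, the failure contributes $O(\sqrt m)$ to the expectation.

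On $\mathcal G$ we have $1/\rho\le\eta^2/m\le\eta$ and $|J_i|\ge\theta_iu/4-1$, where $u=m-s-1$. So (11) gives $T+1\ge u/4-3\eta\ge m/8$.

**Round 1 labels few cells wrongly.** The ends of $P_i$ differ from those of $Z_i$ by at most
$$\xi=s+r+1+m\sum_j|\hat\theta_j-\theta_j|+\sum_j|n_j-\theta_jm| .$$
The fourth central moment of the binomial distribution gives $\mathbb E(\xi^4\mid\theta)=O(m^3)$.

We have $J_i\subseteq Z_i$ unless $\lfloor|P_i|/4\rfloor<\xi$. In that case $|P_i|\le5\xi$, hence $n_i\le7\xi$ and $\theta_im\le8\xi$. Therefore
$$\mathbb E\bigl(|J_i\setminus Z_i|\bigm|\theta\bigr)\le\mathbb E\bigl(5\xi\,[\theta_im\le8\xi]\bigm|\theta\bigr)=O\bigl(\min\{m^{3/4},\theta_i^{-3}\}\bigr).$$
Integrating over $\theta_i$ gives $O(\sqrt m)$. So the number $\omega_1$ of cells whose label after round 1 differs from their zone has mean $O(\sqrt m)$. This includes the first $s+1$ cells.

**Round 2.** Assume $\mathcal G$. The round starts with $t\ge m/8$ classified elements, and now $u=m-t-1$. The new estimate satisfies $|\hat\theta_i-\theta_i|\le8D\sqrt{\theta_i}/m$, so
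$$\bigl||P_i|-\theta_iu\bigr|\le8D\sqrt{\theta_i}+1 .$$
With (11), this yields $L=u-T\le1+10\eta+1/\rho=O(\eta)$.

At the start of the round, the number of labelled cells in $Z_i$ is within $\omega_1$ of $\nu_i(t)$. So the number of untouched cells in $Z_i$ is
$$n_i-\nu_i(t)+O(\omega_1)=|P_i|+O(D+\omega_1).$$
Zones and pieces both cut the list of untouched cells into consecutive parts. Hence they disagree on $O(D+\omega_1)$ cells.

Altogether, $L+\omega=O(\eta+\omega_1)$ on $\mathcal G$. Taking expectations proves Lemma 8. ∎
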